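\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bG}{\mathbf G}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\bm}{\mathbf m}
\newcommand{\tW}{\tilde W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\de}{\mathrm{def}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sq}{sq}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
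\numberwithin{equation}{section}

\begin{document}

\title[Dimension without a gap condition]{Dimension of affine Deligne--Lusztig varieties without a gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne--Lusztig varieties, semi-infinite orbits}
\subjclass[2010]{11G25, 20G25}

\begin{abstract}
We determine the dimension of the affine Deligne--Lusztig variety $X(\mu,b)$ in the affine flag variety of $\GL_n$, for every regular cocharacter $\mu$ and every $\sigma$-conjugacy class $[b]$. The earlier formulas require the Newton point of $b$ to be far from $\mu$. The dimension is the essential gap between $b$ and $\mu$, plus the number of unit squares under a Motzkin path that is read off from the Hodge and Newton polygons. The same expression is an upper bound for arbitrary $\mu$ and arbitrary parahoric level.
\end{abstract}

\maketitle

\section*{Introduction}

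\subsection{Motivation}
Let $\bG$ be a split connected reductive group over a non-archimedean local field $F$. To a dominant cocharacter $\mu$, an element $b\in\bG(\breve F)$ and a parahoric level $K$, Rapoport \cite{Ra} attached the affine Deligne--Lusztig variety
$$X(\mu,b)_K=\{g\breve\CK\mid g^{-1}b\sigma(g)\in\breve\CK\Adm(\mu)\breve\CK\}.$$
The notation is explained in \S\ref{sec:group}. This variety is nonempty precisely for $[b]\in B(\bG,\mu)$, by \cite{He16}. Its dimension governs the dimension of the Newton strata in Shimura varieties and in moduli spaces of shtukas.

At hyperspecial level, the dimension equals $\<\mu-\nu_b,\rho\>-\frac12\de(b)$ by \cite{GHKR} and \cite{Vi06}. At Iwahori level we omit $K$ from the notation. There, He and Yu \cite{HY} proved that
\begin{equation}\label{eq:HY}
\dim X(\mu,b)=\<\mu-\nu_b,\rho\>-\tfrac12\de(b)+\tfrac12\bigl(\ell(w_0)-\ell_R(w_0)\bigr)
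\end{equation}
if $\mu$ is superregular and satisfies the \emph{gap condition} $\mu\ge\nu_b+2\rho^\vee$. Here $\ell_R$ is the reflection length. Sadhukhan \cite[Theorem C]{Sa1} showed that ``superregular'' can be replaced by ``regular''. Under stronger regularity assumptions, he also reduced the required gap and treated parahoric levels \cite[Theorem 1.1]{Sa2}. Each of these results needs $\nu_b$ to be far from $\mu$ in every direction. For results on certain small $\mu$, see \cite{GY} and \cite{SV}.

The opposite extreme was studied by He, Nie and Yu \cite{HNY}. They call $\<\mu-\nu_b,\rho\>-\frac12\de(b)$ the \emph{essential gap} between $[b]$ and the $\mu$-ordinary class. They prove that it is a lower bound for $\dim X(\mu,b)_K$, and that the dimension is zero exactly when the essential gap is zero.

So the difference between the dimension and the essential gap grows from $0$ to $\frac12(\ell(w_0)-\ell_R(w_0))$ as $b$ moves away from $\mu$. To our knowledge, no closed formula for it was known in between, even for $\GL_n$ and superregular $\mu$.

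\subsection{Main result}
We give such a formula for $\bG=\GL_n$. Write $\mu=(\mu_1,\dots,\mu_n)$ and $\nu_b=(\nu_1,\dots,\nu_n)$, and let
$$\gamma_j=\sum_{i\le j}(\mu_i-\nu_i),\qquad 0\le j\le n,$$
be the vertical distance between the two polygons. It is an integer exactly when the Newton polygon has a lattice point above $j$.

A \emph{Motzkin path} is a sequence $m=(m_0,\dots,m_n)$ of nonnegative integers with $m_0=m_n=0$ and $|m_k-m_{k-1}|\le1$ for all $k$. The number of unit squares under its graph is
$$\sq(m)=\sum_{k=1}^n\min(m_{k-1},m_k).$$
Let $\bm_{\mu,b}$ be the largest Motzkin path $m$ such that $m_j\le\gamma_j$ whenever $\gamma_j\in\BZ$.

\begin{theorem}\label{thm:intro}
Let $\bG=\GL_n$, let $\mu$ be dominant and let $[b]\in B(\bG,\mu)$.

(1) For every parahoric level $K$,
$$\dim X(\mu,b)_K\le\<\mu-\nu_b,\rho\>-\tfrac12\de(b)+\sq(\bm_{\mu,b}).$$

(2) If $\mu$ is regular, that is, $\mu_1>\dots>\mu_n$, then
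$$\dim X(\mu,b)=\<\mu-\nu_b,\rho\>-\tfrac12\de(b)+\sq(\bm_{\mu,b}).$$
\end{theorem}

Regular cocharacters do arise from Shimura data. For a minuscule cocharacter of $\mathrm{Res}_{E/F}\GL_n$ with $E/F$ totally ramified, the relevant $\mu$ is the sum of its components, and every dominant $\mu$ occurs in this way.

The proof has three ingredients:
\begin{itemize}
\item an upper bound for the dimension of an intersection of opposite semi-infinite orbits in the affine flag variety;
\item a comparison of $X(\mu,b)$ with these intersections, valid for all $\mu$ and $b$;
\item admissible elements built from noncrossing involutions.
\end{itemize}

The first is the main new point (Theorem \ref{thm:semi}). In the affine Grassmannian, the dimension of such an intersection is a linear function of its parameters \cite{MV}. In the affine flag variety, Schremmer \cite{Sch} decomposed the intersection into pieces indexed by paths in the double Bruhat graph, so that its dimension is a maximum over paths. We use a different decomposition. We write a lattice chain as an iterated fiber product of rank one modules over torsion modules, and estimate each factor by Auslander--Reiten duality. The numbers of generators of the torsion modules form a Motzkin path.

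The second ingredient (Proposition \ref{prop:upper}) combines the reduction to a Levi subgroup from \cite{GHKR} with He's virtual dimension bound \cite{He14}. We apply the latter only to the simple factors of the isocrystal. The third (Proposition \ref{prop:lower}) extends an idea of \cite{Sa2}, where the involution is $w_0$. It works for all split groups.

For regular $\mu$, the theorem has the following consequences (see \S\ref{sec:main} and \S\ref{sec:ex}).
\begin{itemize}
\item Formula \eqref{eq:HY} holds if and only if $\gamma_j\ge\min(j,n-j,\lfloor\frac{n-1}2\rfloor)$ whenever $\gamma_j\in\BZ$.
\item The lower bound of \cite{HNY} is attained at Iwahori level if and only if no two consecutive $\gamma_j$ are both nonzero.
\item The Newton stratum of $[b]$ has codimension $\sum_j\lceil\gamma_j\rceil-\sq(\bm_{\mu,b})$.
\end{itemize}

Equality also holds for some singular $\mu$ (Theorem \ref{thm:main}), but not for all. We do not determine the dimension for general singular $\mu$, and for groups of other types we prove only the lower bound.

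\section{Preliminary}

\subsection{The group and some known results}\label{sec:group}
Let $L=\breve F$ be the completed maximal unramified extension of $F$, with ring of integers $\CO$, uniformizer $t\in F$ and Frobenius $\sigma$. Fix a split maximal torus $T$ of $\bG$ and a Borel subgroup containing it. Let $W$ be the Weyl group, $w_0$ its longest element and $\rho$ the half sum of the positive roots. In the Iwahori--Weyl group $\tW=X_*(T)\rtimes W$, the element $t^\lambda$ acts on the apartment as translation by $\lambda$. The base alcove $\mathfrak a$ lies in the dominant chamber and has the origin as a vertex. Let $\CI$ be its Iwahori subgroup, and let $\breve\CK\supset\CI$ be the parahoric subgroup of level $K$. The set $\tW^+$ of elements $w$ of minimal length in $Ww$ consists of those $w$ for which $w\mathfrak a$ is dominant.

We put $\Adm(\mu)=\{w\mid w\le t^{z\mu}\text{ for some }z\in W\}$, and
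$$X_w(b)=\{g\CI\mid g^{-1}b\sigma(g)\in\CI w\CI\},\qquad X_\lambda(b)=\{g\bG(\CO)\mid g^{-1}b\sigma(g)\in\bG(\CO)t^\lambda\bG(\CO)\}.$$
Thus $X(\mu,b)$ is the union of the $X_w(b)$ with $w\in\Adm(\mu)$. We write $\nu_b$ for the dominant Newton point and $\de(b)$ for the defect. For $\GL_n$, the defect is $n$ minus the number of simple factors of the isocrystal. The set $B(\bG,\mu)$ consists of the classes with $\nu_b\le\mu$ and with the same Kottwitz invariant as $t^\mu$.

The map $X(\mu,b)\to X(\mu,b)_K$ is surjective \cite{He16}. Moreover, $\dim X_w(b)$ is computed by class polynomials \cite[Theorem 6.1]{He14}, so it does not depend on $F$; compare the proof of \cite[Proposition 3.1]{HNY}. We may therefore work at Iwahori level and assume that $F=\mathbb F_q((t))$.

We use the following four results.

\smallskip
(a) If $\lambda$ is dominant and $[b]\in B(\bG,\lambda)$, then $X_\lambda(b)$ is nonempty of dimension $\<\lambda-\nu_b,\rho\>-\frac12\de(b)$. See \cite{GHKR}, \cite{Vi06} and \cite[Theorem 7.1]{He14}.

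\smallskip
(b) Write $w=z_1t^\lambda z_2$ with $z_1,z_2\in W$ and $t^\lambda z_2\in\tW^+$, and put $\eta(w)=z_2z_1$. If $X_w(b)\ne\emptyset$, then by \cite[Corollary 10.4]{He14},
$$\dim X_w(b)\le\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\de(b)\bigr)-\<\nu_b,\rho\>.$$

(c) Let $MN$ be a standard parabolic subgroup, and let $b\in M(L)$ be basic in $M$ with $\bG$-dominant Newton point. Define $f_b\colon N(L)\to N(L)$ by $f_b(g)=g^{-1}b\sigma(g)b^{-1}$. Then $\dim f_b^{-1}(Y)=\dim Y$ for every admissible subset $Y$ of $N(L)$, by \cite[Proposition 5.3.1]{GHKR}. Here admissible means bounded and locally closed modulo a congruence subgroup, and dimensions are taken relative to $N(\CO)$.

\smallskip
(d) Every element of $\bG(\CO)t^\lambda\bG(\CO)$ is $\sigma$-conjugate under $\bG(\CO)$ to an element of $\CI w\CI$ for some $w\in\tW^+\cap Wt^\lambda W$. See \cite[Theorem 1.1]{Vi14} or \cite[\S3]{GH}.

\subsection{Lattice chains}\label{sec:chains}
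From now on $\bG=\GL_n$, except in \S\ref{sec:lower}. Let $V$ be an $L$-vector space of dimension $r\le n$. A \emph{chain} in $V$ is a family of lattices $\Lambda=(\Lambda_c)_{c\in\BZ}$ such that $\Lambda_{c-1}\subset\Lambda_c$ has colength at most one and $t\Lambda_c=\Lambda_{c-n}$. Its \emph{jumps} are the $r$ classes $c\in\BZ/n$ with $\Lambda_{c-1}\ne\Lambda_c$. A chain induces a chain on every subquotient of $V$. The chains with a given set of jumps form the affine flag variety of $\GL(V)$. In particular, two such chains have a relative position $\inv(\Lambda,\Lambda')$.

Fix a basis $e_1,\dots,e_r$ of $V$. Call $a\in\BZ^r$ \emph{separated} if its entries are distinct modulo $n$. Such an $a$ defines a chain $\Lambda^a$ and an integer $\delta(a)$ by
$$\Lambda^a_c=\bigoplus_it^{\lceil(a_i-c)/n\rceil}\CO e_i,\qquad \delta(a)=\sum_{i<j}\Bigl\lfloor\frac{a_i-a_j}n\Bigr\rfloor.$$
We have $t^\lambda\Lambda^a=\Lambda^{a+n\lambda}$, and $\Lambda^a$ corresponds to the alcove containing $a/n$. If $a$ and $y$ are separated and have the same set of residues, we write $\ell(a,y)$ for the length of the permutation $\pi$ with $y_i\equiv a_{\pi(i)}$. All congruences are modulo $n$.

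\begin{lemma}\label{lem:basis}
Let $\Lambda,\Lambda'$ be chains with the same jumps, and let $w=\inv(\Lambda,\Lambda')$. There is a basis of $V$ in which $\Lambda=\Lambda^y$ and $\Lambda'=\Lambda^a$, with
$$\ell(w)=\delta(a)-\delta(y),\qquad \ell(\eta(w))=\ell(a,y).$$
\end{lemma}

\begin{proof}
Write $w=z_1t^\lambda z_2$ as in \S\ref{sec:group}(b). Choose the basis so that the two chains are obtained from the base chain by applying $z_1^{-1}$ and $t^\lambda z_2$. The first alcove has the origin as a vertex and the second is dominant. Hence $\lfloor(y_i-y_j)/n\rfloor\le0\le\lfloor(a_i-a_j)/n\rfloor$ for $i<j$, and the number of separating walls is $\delta(a)-\delta(y)$. Finally, $a\equiv z_2z_1(y)$.
\end{proof}

\section{Motzkin paths}

\subsection{The path $\bm_{\mu,b}$}
We order Motzkin paths entrywise. The function $\sq$ is increasing for this order. For $[b]\in B(\bG,\mu)$ we have $\gamma_j\ge0$ and $\gamma_0=\gamma_n=0$. So the path $\bm_{\mu,b}$ exists, and it is given by
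\begin{equation}\label{eq:envelope}
(\bm_{\mu,b})_i=\min\{\gamma_j+|i-j|\mid 0\le j\le n,\ \gamma_j\in\BZ\}.
\end{equation}
To a Motzkin path $m$ we attach the coweight $\underline m=(m_1-m_0,\dots,m_n-m_{n-1})$ of its steps. Note that $\<\underline m,\rho\>=\sum_km_k$.

\begin{lemma}\label{lem:trim}
(1) If $m\le\bm_{\mu,b}$ and $\mu-\underline m$ is dominant, then $[b]\in B(\bG,\mu-\underline m)$.

(2) If $\mu$ is regular, there is such an $m$ with $\sq(m)=\sq(\bm_{\mu,b})$.
\end{lemma}

\begin{proof}
(1) The polygon of $\mu-\underline m$ is concave. It has the same endpoints as the Newton polygon and lies weakly above each lattice point of it. The Newton polygon is affine between consecutive lattice points. Hence $\nu_b\le\mu-\underline m$.

(2) Wherever $\bm_{\mu,b}$ has an up step followed immediately by a down step, replace the two steps by flat steps. The resulting path $m\le\bm_{\mu,b}$ has the same value of $\sq$, and $\underline m_i-\underline m_{i+1}\le1$ for all $i$. Since $\mu_i-\mu_{i+1}\ge1$, the coweight $\mu-\underline m$ is dominant.
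\end{proof}

\subsection{The associated involution}
Match each up step $i$ of $m$ with the first later step $j$ for which $m_j=m_{i-1}$. The pairs $(i,j)$ are disjoint and noncrossing. The corresponding positive roots $\beta_1,\dots,\beta_p$ are pairwise orthogonal, and $\sum\beta_i^\vee=\underline m$. Put $z_m=s_{\beta_1}\cdots s_{\beta_p}$.

\begin{lemma}\label{lem:inv}
We have $\ell(z_m)-\<\underline m,\rho\>=\sq(m)=\frac12(\ell(z_m)-\ell_R(z_m))$.
\end{lemma}

\begin{proof}
As the pairs do not cross, each pair $(i,j)$ accounts for one inversion, and for two more for each integer strictly between $i$ and $j$. So $\ell(z_m)=\sum(2(j-i)-1)=2\sum_km_k-p$. Moreover $\ell_R(z_m)=p$. Finally $\sq(m)=\sum_km_k-p$, since $\min(m_{k-1},m_k)$ equals $m_k-1$ at an up step and $m_k$ otherwise.
\end{proof}

\section{Semi-infinite orbits}

\subsection{The estimate}
Let $V$ have the basis $e_1,\dots,e_r$. Write $V_{\le k}$, $V_{>k}$ and so on for the spans of the corresponding basis vectors, and $p_k\colon V\to V_{\le k}$ for the projection. Let $U$ and $U^-$ be the upper and lower unitriangular subgroups. For separated $u,x\in\BZ^r$, put
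$$S_u=U(L)\Lambda^u,\qquad T_x=U^-(L)\Lambda^x.$$
A chain lies in $S_u$ if and only if it induces the rank one chain $\Lambda^{u_k}$ on $V_{\le k}/V_{<k}=Le_k$ for all $k$. It lies in $T_x$ if and only if it induces $\Lambda^{x_k}$ on $V_{\ge k}/V_{>k}=Le_k$ for all $k$. Define
$$\phi^{u,x}_k(c)=\sum_{i\le k}\Bigl(\Bigl\lceil\frac{u_i-c}n\Bigr\rceil-\Bigl\lceil\frac{x_i-c}n\Bigr\rceil\Bigr),\qquad c\in\BZ/n.$$
For $\Lambda\in S_u\cap T_x$, comparing volumes gives
\begin{equation}\label{eq:phi}
\phi^{u,x}_k(c)=\operatorname{length}\bigl(p_k(\Lambda_c)/(\Lambda_c\cap V_{\le k})\bigr).
\end{equation}
Note also that $\sum_{c\in\BZ/n}\phi_k^{u,x}(c)=\sum_{i\le k}(u_i-x_i)$.

\begin{theorem}\label{thm:semi}
Let $r=n$ and suppose that $S_u\cap T_x\ne\emptyset$. Put $g_k=\max_c\phi^{u,x}_k(c)$. Then there is a Motzkin path $m$ with $m_k\le g_k$ for all $k$ such that
$$\dim S_u\cap T_x\le\sum_{k=1}^{n-1}g_k+\sq(m).$$
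\end{theorem}

We prove this in \S\ref{sec:proof-semi}.

\subsection{Graded modules}
Let $\kappa$ be a field. In this subsection and the next, a \emph{module} is a finitely generated $\BZ/n$-graded module over $\kappa[[\varpi]]$, where $\deg\varpi=1$. Morphisms preserve degrees. We put $t=\varpi^n$. A chain $\Lambda$ over $\kappa((t))$ gives the free module $\bigoplus_{c\in\BZ/n}\Lambda_c$. Here $\varpi$ acts by the inclusions $\Lambda_c\subset\Lambda_{c+1}$, and $\Lambda_{c+n}$ is identified with $\Lambda_c$ through multiplication by $t$.

Let $\CP_a$ be the free module with one generator in degree $a$. Every module is a direct sum of modules $\CP_a$ and $\CP_a/\varpi^l$, and $\Ext^2$ vanishes. Write $[X,Y]=\dim_\kappa\Hom(X,Y)$, and define the shift $\tau X$ by $(\tau X)_c=X_{c-1}$. If $X$ is torsion, the Auslander--Reiten formula says that
\begin{equation}\label{eq:AR}
\dim\Ext^1(X,Y)=[Y,\tau X].
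\end{equation}
Indeed, for $X=\CP_a/\varpi^l$ we have $\Ext^1(X,Y)=Y_{a+l}/\varpi^lY_a$. The socle of $\tau X$ lies in degree $a+l$, and taking the coefficient of the socle identifies $\Hom(Y,\tau X)$ with the dual of this space.

For a torsion module $X$, put
$$h(X)=\max_c\dim\ker(t\colon X_c\to X_c).$$
This is the largest number of generators needed by one of the $\kappa[[t]]$-modules $X_c$.

\begin{lemma}\label{lem:key}
Let $0\to\CP_a\xrightarrow{\iota}H\to Q\to0$ be exact, with $Q$ torsion. Let $R$ be the torsion submodule of $H$, and put $d=[H,R]-[Q,R]$. Then

(1) $h(R)\le h(Q)\le h(R)+1$;

(2) $d+[Q,Q]-[Q,R]\le\dim Q_{a-1}+h(R)$.
\end{lemma}

\begin{proof}
(1) The module $R$ embeds in $Q$. The cokernel is a quotient of $H/R$, which is free of rank one. So the graded pieces of the cokernel are cyclic over $\kappa[[t]]$.

(2) For a torsion module $X$, let $E(X)$ be the image of $\iota^*\colon\Hom(H,X)\to\Hom(\CP_a,X)=X_a$. It is functorial in $X$ and has dimension $[H,X]-[Q,X]$. In particular, $\dim E(R)=d$. Since $\Hom(Q,H)=\Hom(Q,R)$, we have an exact sequence
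$$0\to\Hom(Q,R)\to\Hom(Q,Q)\to\Ext^1(Q,\CP_a)\to\Ext^1(Q,H)\to\Ext^1(Q,Q)\to0.$$
By \eqref{eq:AR},
$$[Q,Q]-[Q,R]=\dim Q_{a-1}-[H,\tau Q]+[Q,\tau Q]=\dim Q_{a-1}-\dim E(\tau Q).$$
Multiplication by $\varpi^{n-1}$ is a morphism $Q\to\tau Q$. Its restriction to $R$ induces a map $E(R)\to E(\tau Q)$. The kernel of this map is a subspace of $R_a$ killed by $t$. Hence $d-\dim E(\tau Q)\le h(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:semi}}\label{sec:proof-semi}
The decomposition below is reminiscent of the description of based maps to the flag variety by bow diagrams (see \cite{NT}). We use nothing from that theory.

\smallskip
\emph{Step 1: cutting a chain into rank one modules.} Let $\Lambda$ be a $\kappa$-point of $S_u\cap T_x$, viewed as a module. Put $A_k=\Lambda\cap V_{\le k}$ and $B_k=\Lambda\cap V_{>k}$, and define
$$Q_k=\Lambda/(A_k+B_k)\quad(0\le k\le n),\qquad H_k=\Lambda/(A_{k-1}+B_k)\quad(1\le k\le n).$$
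Then $Q_0=Q_n=0$ and $Q_k\cong p_k(\Lambda)/A_k$. By \eqref{eq:phi}, the part of $Q_k$ of degree $c$ has dimension $\phi_k^{u,x}(c)\le g_k$. Since $A_k/A_{k-1}=\Lambda^{u_k}$ and $B_{k-1}/B_k=\Lambda^{x_k}$, we have exact sequences
\begin{equation}\label{eq:two}
0\to\Lambda^{u_k}\xrightarrow{\iota_k}H_k\to Q_k\to0,\qquad 0\to\Lambda^{x_k}\xrightarrow{\iota_k'}H_k\to Q_{k-1}\to0.
\end{equation}
The $k$-th coordinate maps $H_k$ onto a rank one chain $\Lambda^{l_k}$ in $Le_k$. Its kernel is the torsion submodule $R_k$ of $H_k$. The maps $\iota_k$ and $\iota'_k$ lift the inclusions of $\Lambda^{u_k}$ and $\Lambda^{x_k}$ in $\Lambda^{l_k}$.

We claim that the natural map
\begin{equation}\label{eq:fiber}
\Lambda\longrightarrow H_1\times_{Q_1}H_2\times_{Q_2}\cdots\times_{Q_{n-1}}H_n
\end{equation}
is an isomorphism. The submodules $B_k$ and $A_k+B_{k+1}$ have sum $A_k+B_k$ and intersection $B_{k+1}$. So $\Lambda/B_{k+1}\cong(\Lambda/B_k)\times_{Q_k}H_{k+1}$. As $\Lambda/B_1=H_1$ and $B_n=0$, the claim follows by induction.

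The \emph{type} of $\Lambda$ is the list of the integers $l_k$ and of the indecomposable summands of the $R_k$ and the $Q_k$. We have $u_k\ge l_k$ and
$$\dim R_k+(u_k-l_k)=\dim Q_k\le ng_k.$$
So the types lie in a finite set independent of $\kappa$. The bound on $l_k$ also shows that $S_u\cap T_x$ is bounded, so it is a variety over $\mathbb F_q$.

\smallskip
\emph{Step 2: counting points.} Let $\kappa$ be a finite extension of $\mathbb F_q$. Implied constants are independent of $\kappa$. Fix a type that occurs, and from now on let $R_k$, $Q_k$ and $H_k=\Lambda^{l_k}\oplus R_k$ be fixed models of this type. Put
$$d_k=[H_k,R_k]-[Q_k,R_k],\qquad d'_k=[H_k,R_k]-[Q_{k-1},R_k].$$
Let $\Gamma_k$ be the group of automorphisms of $H_k$ inducing the identity on the quotient $\Lambda^{l_k}$. It is the set of $\kappa$-points of a dense open subset of the affine space $1+\Hom(H_k,R_k)$. Thus $|\Gamma_k|^{-1}=O(|\kappa|^{-[H_k,R_k]})$.

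Consider the maps $\iota_k\colon\Lambda^{u_k}\to H_k$ that lift the inclusion in $\Lambda^{l_k}$. Such a map is given by a vector of degree $u_k$ in $R_k$. In each cyclic summand of $R_k$, an automorphism takes a homogeneous vector to zero or to a power of $\varpi$ times the generator. So there are $O(1)$ orbits of $\Gamma_k$ on these maps. The orbit of $\iota_k$ lies in $\iota_k+\Hom(H_k,R_k)\circ\iota_k$, which has dimension $d_k$ if $\coker\iota_k\cong Q_k$. Hence $O(|\kappa|^{d_k})$ of the maps $\iota_k$ have cokernel $Q_k$. In the same way, $O(|\kappa|^{d'_k})$ of the maps $\iota_k'$ have cokernel $Q_{k-1}$.

A \emph{framing} of a chain of the given type is a choice, for each $k$, of an isomorphism $\Lambda/(A_{k-1}+B_k)\cong H_k$ over $\Lambda^{l_k}$. Each chain has $\prod|\Gamma_k|$ framings. By \eqref{eq:two}, a framed chain gives maps $\iota_k,\iota'_k$ and isomorphisms $\coker\iota_k\cong\coker\iota'_{k+1}$. These data determine the fiber product \eqref{eq:fiber}, its embedding in $\bigoplus\Lambda^{l_k}$, and its projections to the $H_k$. So they determine the framed chain. Therefore the number of chains of the given type is $O(|\kappa|^D)$, where
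$$D=\sum_{k=1}^n\bigl(d_k+d'_k-[H_k,R_k]\bigr)+\sum_{k=1}^{n-1}[Q_k,Q_k].$$

\emph{Step 3: the estimate.} We have $[H_k,R_k]=d_k+[Q_k,R_k]=d_k'+[Q_{k-1},R_k]$ and $Q_0=Q_n=0$. Hence
$$2D=\sum_{k=1}^n\bigl(d_k+[Q_k,Q_k]-[Q_k,R_k]\bigr)+\sum_{k=1}^n\bigl(d'_k+[Q_{k-1},Q_{k-1}]-[Q_{k-1},R_k]\bigr).$$
Lemma \ref{lem:key}(2), applied to both sequences in \eqref{eq:two}, gives
$$D\le\sum_{k=1}^{n-1}g_k+\sum_{k=1}^nh(R_k).$$
Put $m_k=h(Q_k)$, so that $m_k\le g_k$. By Lemma \ref{lem:key}(1), both $m_{k-1}$ and $m_k$ lie in $\{h(R_k),h(R_k)+1\}$. So $m$ is a Motzkin path and $\sum h(R_k)\le\sq(m)$. Choose a type with $D$ maximal. The Lang--Weil estimate gives $\dim S_u\cap T_x\le D$, and the theorem follows. \qed

\subsection{Large intersections}
We also need intersections that are large enough to account for the virtual dimension. The next statement is closely related to the dimension formula of \cite{Sch}. We give a direct proof.

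\begin{proposition}\label{prop:large}
Let $a,y\in\BZ^r$ be separated, with the same set of residues. There is $u\in a+n\BZ^r$ such that $S_u\cap T_y$ is nonempty and
$$\dim S_u\cap T_y\ge\tfrac12\bigl(\delta(u)-\delta(y)+\ell(a,y)\bigr).$$
\end{proposition}

\begin{proof}
Translating $u$ and $y$ by the same element of $n\BZ^r$ changes neither side. So it suffices to find $u\equiv a$ and $x\equiv y$ for which the inequality holds with $x$ in place of $y$. We use induction on $r$. The case $r=1$ is clear.

Let $j$ be the index with $y_j\equiv a_r$. Delete $a_r$ from $a$ and $y_j$ from $y$ to get $a'$ and $y'$. Then $\ell(a,y)=\ell(a',y')+r-j$. Choose $u'\equiv a'$ and $x'\equiv y'$ by induction, and put $u=(u',a_r)$. Choose integers
$$u_r=c_0=\dots=c_{j-1}<c_j<\dots<c_{r-1},\qquad c_k\equiv x'_k\ \text{ for }k\ge j.$$

Let $\Lambda'\in S_{u'}\cap T_{x'}$. For $v\in V_{<r}$, define $\Lambda\in S_u$ by
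$$\Lambda_c=\Lambda'_c\oplus t^{\lceil(u_r-c)/n\rceil}\CO(e_r+v).$$
This identifies $V_{<r}/\Lambda'_{u_r}$ with the fiber of $S_u\to S_{u'}$ over $\Lambda'$. We impose the conditions $p_k(v)\in p_k(\Lambda'_{c_k})$ for $1\le k<r$. Since $c_{k-1}\le c_k$, they can be solved one coordinate at a time, and the $k$-th coordinate then ranges over a coset of $\Lambda^{x'_k}_{c_k}$. So the solutions modulo $\Lambda'_{u_r}$ form a vector space of dimension
$$e=\sum_{k<r}\operatorname{length}\bigl(\Lambda^{x'_k}_{c_k}/\Lambda^{x'_k}_{u_r}\bigr)=\sum_{k<r}\Bigl\lceil\frac{c_k-u_r}n\Bigr\rceil.$$
For $k\ge j$, the chain $\Lambda^{x'_k}$ jumps at $c_k$. So a general solution satisfies $p_k(v)\notin p_k(\Lambda'_{c_k-1})$ for all $k\ge j$. For such a solution,
\begin{equation}\label{eq:cyclic}
p_k(\Lambda)/p_k(\Lambda')\cong\CP_{u_r}/\varpi^{c_k-u_r}\qquad(1\le k<r).
\end{equation}
Comparing lengths shows that $\Lambda\in T_x$, where $x_k=x'_k-c_k+c_{k-1}$ for $k<r$ and $x_r=c_{r-1}$. Modulo $n$, the vector $x$ arises from $x'$ by inserting $u_r$ in position $j$. Thus $x\equiv y$, and
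$$\dim S_u\cap T_x\ge\dim S_{u'}\cap T_{x'}+e.$$

It remains to compute the change in $\delta$. Let $\bar u_i$ be the representative of $u_i$ in the interval $(u_r-n,u_r]$, and let $\alpha(u)$ be the number of pairs $i<i'$ with $\bar u_i<\bar u_{i'}$. Define $\alpha(x)$, $\alpha(u')$ and $\alpha(x')$ with the same interval. From
$$\Bigl\lfloor\frac{u_i-u_{i'}}n\Bigr\rfloor=\Bigl\lceil\frac{u_i-u_r}n\Bigr\rceil-\Bigl\lceil\frac{u_{i'}-u_r}n\Bigr\rceil+\Bigl\lfloor\frac{\bar u_i-\bar u_{i'}}n\Bigr\rfloor$$
and the same identity for $x$, we get
$$\delta(u)-\delta(x)=2\sum_{k<r}\phi_k^{u,x}(u_r)-\alpha(u)+\alpha(x).$$
The same holds for $(u',x')$. By \eqref{eq:phi} and \eqref{eq:cyclic}, we have $\sum_{k<r}(\phi_k^{u,x}(u_r)-\phi_k^{u',x'}(u_r))=e$. Since $u_r$ is the largest representative, $\alpha(u)=\alpha(u')+r-1$ and $\alpha(x)=\alpha(x')+j-1$. Therefore
$$\delta(u)-\delta(x)+\ell(a,y)=\delta(u')-\delta(x')+\ell(a',y')+2e.$$
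This completes the induction.
\end{proof}

\section{Dimension of affine Deligne--Lusztig varieties}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every dominant $\mu$ and every $[b]\in B(\GL_n,\mu)$,
$$\dim X(\mu,b)\le\<\mu-\nu_b,\rho\>-\tfrac12\de(b)+\sq(\bm_{\mu,b}).$$
\end{proposition}

\begin{proof}
Let $V=L^n$ and $\Phi=b\sigma$. Then $X(\mu,b)$ is the set of chains $\Lambda$ with $\inv(\Lambda,\Phi\Lambda)\in\Adm(\mu)$. We may assume that $b$ is block diagonal, and that its blocks $b_i$ define simple isocrystals $V^i$ with nonincreasing slopes. The block boundaries are the indices $j$ with $\gamma_j\in\BZ$. Let $MN$ be the corresponding upper triangular parabolic subgroup.

\smallskip
\emph{Step 1: the map to the Levi subgroup.} A chain $\Lambda$ induces chains $\gr^i\Lambda$ on the subquotients $V^i$ of the flag stabilized by $MN$. Their sum $\gr\Lambda$ is a chain, and $\gr^{-1}(\gr\Lambda)=N(L)\gr\Lambda$. The map $\gr$ commutes with $\Phi$. It is a morphism on each locally closed subset where the jumps and volumes of the $\gr^i\Lambda$ are fixed, and a bounded set meets finitely many of these subsets.

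Fix $\Lambda^\circ\in\gr X(\mu,b)$, and put $w_i=\inv(\gr^i\Lambda^\circ,\Phi\gr^i\Lambda^\circ)$. It suffices to prove the asserted bound for
\begin{equation}\label{eq:total}
\sum_i\dim X_{w_i}(b_i)+\dim\bigl(X(\mu,b)\cap N(L)\Lambda^\circ\bigr).
\end{equation}
Put
$$Y=\{\Lambda\in N(L)\Lambda^\circ\mid\inv(\Lambda,\Phi\Lambda^\circ)\in\Adm(\mu)\},$$
and let $\tilde Y\subset N(L)$ be its preimage, an admissible subset. For $g\in N(L)$ we have $\inv(g\Lambda^\circ,\Phi g\Lambda^\circ)=\inv(f_b(g)^{-1}\Lambda^\circ,\Phi\Lambda^\circ)$. So the preimage of $X(\mu,b)$ in $N(L)$ is $f_b^{-1}(\tilde Y^{-1})$. Inversion preserves admissible subsets and their dimensions, as these are computed in algebraic group quotients of bounded subgroups. By \S\ref{sec:group}(c), the second term of \eqref{eq:total} equals $\dim Y$.

\smallskip
\emph{Step 2: the Levi factor.} Choose a new basis of each $V^i$ as in Lemma \ref{lem:basis}. This does not change $MN$. Now $\Lambda^\circ=\Lambda^y$ and $\Phi\Lambda^\circ=\Lambda^a$, with blocks $y^i$ and $a^i$. Apply Proposition \ref{prop:large} to each block. We get $u=a-n\lambda$ with $\lambda\in\BZ^n$, and a nonempty variety $Z=\prod_iS_{u^i}\cap T_{y^i}$ with
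$$\dim Z\ge\tfrac12\sum_i\bigl(\ell(w_i)+\ell(\eta(w_i))\bigr)-\<\lambda,\rho_M\>.$$
Here $\rho_M$ is the half sum of the positive roots of $M$.

Since $Z\neq\emptyset$, the vectors $u^i$ and $y^i$ have the same coordinate sum. The coordinate sums of $a^i$ and $y^i$ differ by $n$ times the valuation of $\det b_i$. So $\lambda$ and $\nu_b$ have the same sum on each block. As $\nu_b$ is constant on each block, $\<\lambda,\rho_M\>=\<\lambda-\nu_b,\rho\>$. Each $b_i$ is basic and $\de(b)=\sum\de(b_i)$. Thus \S\ref{sec:group}(b) gives
\begin{equation}\label{eq:base}
\sum_i\dim X_{w_i}(b_i)\le\dim Z+\<\lambda-\nu_b,\rho\>-\tfrac12\de(b).
\end{equation}

\emph{Step 3: comparison with one intersection.} The variety $Y$ meets finitely many orbits $T_x$. Choose $x$ with $\dim Y\cap T_x=\dim Y$. View a point of $Z$ as a chain $g\Lambda^y$ with $g\in(M\cap U^-)(L)$. The element $g$ normalizes $N(L)$ and preserves $T_x$, and $N(L)g\Lambda^y\subset S_u$. So the fiber of $\gr|_{S_u\cap T_x}$ over this point contains $g(Y\cap T_x)$. Hence
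\begin{equation}\label{eq:sum}
\dim Z+\dim Y\le\dim S_u\cap T_x.
\end{equation}

Take $\Lambda\in Y\cap T_x$. For every $c$, the relative position of the lattices $\Lambda_c$ and $\Lambda_c^a$ is at most $\mu$. Indeed, this is a closed condition, and it holds for chains in relative position $t^{z\mu}$ with $z\in W$. So $t^{\mu_1+\dots+\mu_k}\bigwedge^k\Lambda_c\subset\bigwedge^k\Lambda^a_c$. Applying $\bigwedge^kp_k$ gives $\phi_k^{a,x}(c)\le\mu_1+\dots+\mu_k$. Equivalently,
$$\phi_k^{u,x}(c)\le\sum_{i\le k}(\mu_i-\lambda_i).$$
The right hand sides add up to $\<\mu-\lambda,\rho\>$, and at a block boundary $k$ the right hand side equals $\gamma_k$. So the Motzkin path of Theorem \ref{thm:semi} is at most $\bm_{\mu,b}$, and
$$\dim S_u\cap T_x\le\<\mu-\lambda,\rho\>+\sq(\bm_{\mu,b}).$$
Together with \eqref{eq:base} and \eqref{eq:sum}, this gives the required bound for \eqref{eq:total}.
\end{proof}

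\subsection{The lower bound}\label{sec:lower}
In this subsection $\bG$ is any split connected reductive group.

\begin{proposition}\label{prop:lower}
Let $\beta_1,\dots,\beta_p$ be pairwise orthogonal positive roots, and put $z=s_{\beta_1}\cdots s_{\beta_p}$. Suppose that $\lambda=\mu-\sum\beta_i^\vee$ is dominant and that $[b]\in B(\bG,\lambda)$. Then
$$\dim X(\mu,b)\ge\<\lambda-\nu_b,\rho\>-\tfrac12\de(b)+\ell(z).$$
\end{proposition}

\begin{proof}
We first show that $zt^\lambda\in\Adm(\mu)$. The element $r_i=s_{\beta_i}t^{-\beta_i^\vee}$ is the reflection in the wall $\beta_i=1$. Put $v_i=t^{z\mu}r_1\cdots r_i$, so that $v_0=t^{z\mu}$ and $v_p=zt^\lambda$. The function $\beta_i$ is invariant under $r_j$ for $j\ne i$. So on the alcove $v_{i-1}^{-1}\mathfrak a$ it exceeds
$$-\<z\mu,\beta_i\>=\<\mu,\beta_i\>=\<\lambda,\beta_i\>+2\ge2.$$
Thus the wall of $r_i$ separates $\mathfrak a$ from $v_{i-1}^{-1}\mathfrak a$, and $v_i<v_{i-1}$. Hence $zt^\lambda\le t^{z\mu}$.

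The variety $\Omega=\bG(\CO)t^\lambda\bG(\CO)/\CI$ is smooth of dimension $\ell(w_0)+\ell(t^\lambda)$. Since $t^\lambda\in\tW^+$, we have $\ell(zt^\lambda)=\ell(z)+\ell(t^\lambda)$. So the closure $\Sigma$ of $\CI zt^\lambda\CI/\CI$ in $\Omega$ is irreducible of codimension $\ell(w_0)-\ell(z)$. The element $t^\lambda$ is the minimal representative of $Ww_0t^\lambda$, and $w_0t^\lambda$ is the largest element of $Wt^\lambda W$. So every $w\in\tW^+\cap Wt^\lambda W$ satisfies $w\le t^\lambda\le zt^\lambda$, and its cell lies in $\Sigma$.

Let $g\bG(\CO)\in X_\lambda(b)$, and consider the map
$$\bG(\CO)\longrightarrow\Omega,\qquad k\longmapsto(gk)^{-1}b\sigma(gk)\CI.$$
It factors through a smooth finite-dimensional quotient of $\bG(\CO)$. By \S\ref{sec:group}(d), the preimage of $\Sigma$ is nonempty. As $\Omega$ is smooth, this preimage has codimension at most $\ell(w_0)-\ell(z)$. It is stable under right multiplication by $\CI$, so its image in $\bG(\CO)/\CI$ has dimension at least $\ell(z)$.

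Thus the projection from $X(\mu,b)$ to the affine Grassmannian has a fiber of dimension at least $\ell(z)$ over every point of $X_\lambda(b)$. The statement now follows from \S\ref{sec:group}(a).
\end{proof}

\subsection{Main result}\label{sec:main}
We return to $\bG=\GL_n$. The following theorem contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $\mu$ be dominant and let $[b]\in B(\bG,\mu)$. For every parahoric level $K$,
$$\dim X(\mu,b)_K\le\dim X(\mu,b)\le\<\mu-\nu_b,\rho\>-\tfrac12\de(b)+\sq(\bm_{\mu,b}).$$
The second inequality is an equality if there is a Motzkin path $m\le\bm_{\mu,b}$ such that $\sq(m)=\sq(\bm_{\mu,b})$ and $\mu-\underline m$ is dominant. In particular, it is an equality for all $[b]$ if $\mu$ is regular.
\end{theorem}

\begin{proof}
The inequalities follow from \S\ref{sec:group} and Proposition \ref{prop:upper}. Let $m$ be as in the statement. By Lemma \ref{lem:trim}(1), Proposition \ref{prop:lower} applies to $z=z_m$ and $\lambda=\mu-\underline m$. With Lemma \ref{lem:inv}, it gives
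$$\dim X(\mu,b)\ge\<\mu-\nu_b,\rho\>-\tfrac12\de(b)+\sq(m).$$
For regular $\mu$, such a path $m$ exists by Lemma \ref{lem:trim}(2).
\end{proof}

\begin{corollary}\label{cor:extreme}
Let $\mu$ be regular and let $[b]\in B(\bG,\mu)$.

(1) Formula \eqref{eq:HY} holds if and only if $\gamma_j\ge\min(j,n-j,\lfloor\frac{n-1}2\rfloor)$ whenever $\gamma_j\in\BZ$.

(2) The dimension of $X(\mu,b)$ equals the essential gap if and only if $\gamma_{k-1}\gamma_k=0$ for all $k$.
\end{corollary}

\begin{proof}
Let $m=\bm_{\mu,b}$.

(1) The $k$-th summand of $\sq(m)$ is at most $\min(k-1,n-k)$, and these bounds add up to $\frac12(\ell(w_0)-\ell_R(w_0))$. All of them are attained if and only if $m$ lies above the Motzkin path $j\mapsto\min(j,n-j,\lfloor\frac{n-1}2\rfloor)$. By the definition of $\bm_{\mu,b}$, this is the stated condition.

(2) By \eqref{eq:envelope}, $m_k=0$ if and only if $\gamma_k=0$.
\end{proof}

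\begin{remark}
(1) As recalled in \cite[\S3.2]{HNY}, the Newton stratum of $[b]$ in $\CI\Adm(\mu)\CI$ has codimension $\<\mu-\nu_b,2\rho\>-\dim X(\mu,b)$. By \cite[(1.2)]{HNY}, we have $\<\mu-\nu_b,\rho\>+\frac12\de(b)=\sum_j\lceil\gamma_j\rceil$. So for regular $\mu$ the codimension is $\sum_j\lceil\gamma_j\rceil-\sq(\bm_{\mu,b})$.

(2) By Lemma \ref{lem:inv}, Theorem \ref{thm:intro}(2) is formula \eqref{eq:HY} with $w_0$ replaced by the involution $z_m$ of $m=\bm_{\mu,b}$. The same involution describes the curve neighborhood of degree $m$ of a point in the flag variety, in the sense of Buch and Mihalcea \cite{BM}. It is natural to ask whether curve neighborhoods give the dimension for regular $\mu$ in every split group. We do not know an analog of Theorem \ref{thm:semi} outside type $A$.
\end{remark}

\subsection{Examples}\label{sec:ex}

\begin{example}
Let $n=6$, $\mu=(5,4,3,2,1,0)$ and $\nu_b=(\frac{11}3,\frac{11}3,\frac{11}3,\frac43,\frac43,\frac43)$. Then $(\gamma_j)=(0,\frac43,\frac53,1,\frac53,\frac43,0)$ and $\de(b)=4$, so the essential gap is $5$. We have $\bm_{\mu,b}=(0,1,2,1,2,1,0)$, with four squares under it. Hence $\dim X(\mu,b)=9$. The right hand side of \eqref{eq:HY} is $11$.
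\end{example}

\begin{example}
Let $n=4$ and $\mu=(3,1,-1,-3)$. The Newton stratum of $(2,2,-2,-2)$ has $\bm_{\mu,b}=(0,1,0,1,0)$ and codimension $2$. The smaller Newton point $(2,1,-1,-2)$ has $\bm_{\mu,b}=(0,1,1,1,0)$, and its stratum has codimension $1$. So the dimension of a Newton stratum is not monotone in $[b]$.
\end{example}

\begin{example}
Let $b$ be basic. Suppose that $n=2k$ and that $\mu$ has $k$ entries equal to $e\ge2$ and $k$ entries equal to $0$. Then $(\bm_{\mu,b})_j=\min(j,n-j)$, and Theorem \ref{thm:main} applies with $m=\bm_{\mu,b}$. So the upper bound is attained, although $\mu$ is singular for $k\ge2$.

On the other hand, in the Lubin--Tate case $\mu=(1,0,\dots,0)$ we have $\dim X(\mu,b)=0$, while $\sq(\bm_{\mu,b})>0$ for $n\ge3$. So the hypothesis in Theorem \ref{thm:intro}(2) cannot simply be dropped.
\end{example}

\begin{thebibliography}{GHKR}

\bibitem[BM]{BM} A. Buch and L. Mihalcea, \emph{Curve neighborhoods of Schubert varieties}, J. Differential Geom. 99 (2015), 255--283.

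\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 467--511.

\bibitem[GH]{GH} U. G\"ortz and X. He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. 3 (2015), 323--353.

\bibitem[GY]{GY} U. G\"ortz and C.-F. Yu, \emph{The supersingular locus in Siegel modular varieties with Iwahori level structure}, Math. Ann. 353 (2012), 465--498.

\bibitem[He14]{He14} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. (2) 179 (2014), 367--404.

\bibitem[He16]{He16} X. He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 49 (2016), 1125--1141.

\bibitem[HNY]{HNY} X. He, S. Nie and Q. Yu, \emph{Zero-dimensional affine Deligne--Lusztig varieties}, arXiv:2402.15310.

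\bibitem[HY]{HY} X. He and Q. Yu, \emph{Dimension formula for the affine Deligne--Lusztig variety $X(\mu,b)$}, Math. Ann. 379 (2021), 1747--1765.

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. (2) 166 (2007), 95--143.

\bibitem[NT]{NT} H. Nakajima and Y. Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. (N.S.) 23 (2017), 2553--2633.

\bibitem[Ra]{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005), 271--318.

\bibitem[Sa1]{Sa1} A. Sadhukhan, \emph{Affine Deligne--Lusztig varieties and quantum Bruhat graph}, arXiv:2110.02172.

\bibitem[Sa2]{Sa2} A. Sadhukhan, \emph{A dimension formula of closed affine Deligne--Lusztig varieties of parahoric level}, arXiv:2406.17765.

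\bibitem[Sch]{Sch} F. Schremmer, \emph{Affine Deligne--Lusztig varieties via the double Bruhat graph I: Semi-infinite orbits}, arXiv:2306.05933.

\bibitem[SV]{SV} F. Schremmer and E. Viehmann, \emph{Affine Deligne--Lusztig varieties beyond the minute case}, arXiv:2511.08879.

\bibitem[Vi06]{Vi06} E. Viehmann, \emph{The dimension of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 513--526.

\bibitem[Vi14]{Vi14} E. Viehmann, \emph{Truncations of level 1 of elements in the loop group of a reductive group}, Ann. of Math. (2) 179 (2014), 1009--1040.

\end{thebibliography}

\end{document}
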